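# A short proof of Koldobsky's slicing inequality for subspaces of $L_{-p}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koldobsky proved a slicing inequality, for arbitrary measures and all codimensions, for unit balls of normed spaces that embed in $L_{-p}$. His proof rests on the Kalton–Koldobsky factorization theorem and on the theory of generalized intersection bodies. We give a direct proof from the triangle inequality, Bochner's theorem and elementary integration. The idea is to average $\|x\|^{-p}$ over the unit ball itself. In a separate section we show that the best constant has order $\sqrt{p+1}$.

## 1. Introduction

Let $\|\cdot\|$ be a norm on $\mathbb R^n$ with unit ball $L$. We write $|\cdot|$ for volume and for the Euclidean norm. Let $\omega_d$ be the volume of the Euclidean unit ball in $\mathbb R^d$, and put
$$c_{n,m}=\omega_n^{(n-m)/n}/\omega_{n-m}<1 .$$
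If $\mu$ has a continuous density $f\ge0$ and $H$ is a subspace, then $\mu(L\cap H)$ means $\int_{L\cap H}f$, with respect to Lebesgue measure on $H$.

For $0<p<n$, the space $(\mathbb R^n,\|\cdot\|)$ *embeds in $L_{-p}$* if there is a finite Borel measure $\tau$ on $S^{n-1}$ such that, for every even Schwartz function $\varphi$,
$$\int_{\mathbb R^n}\|x\|^{-p}\varphi(x)\,dx=\int_{S^{n-1}}\int_{\mathbb R}|t|^{p-1}\hat\varphi(t\theta)\,dt\,d\tau(\theta). \tag{1}$$
For integer $p$, this says that $L$ is a $p$-intersection body. The main theorem of [K1] is the following.

**Theorem 1 (Koldobsky).** *For every $p>0$ there is a constant $C(p)$ with the following property. Let $n>p$, and let $L\subset\mathbb R^n$ be the unit ball of a normed space that embeds in $L_{-p}$. Then for every $1\le m\le n-1$ and every measure $\mu$ with a continuous non-negative density,*
$$\mu(L)\le C(p)^m\,\frac n{n-m}\,c_{n,m}\max_{H\in Gr_{n-m}}\mu(L\cap H)\;|L|^{m/n}. \tag{2}$$

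In [K1] the density is also assumed to be even. We will not need this.

### Previous work

The proof in [K1] combines four results:

1. The Kalton–Koldobsky extension [KK] of Maurey–Nikishin factorization: a normed space that embeds in $L_{-p}$ is $C(p)$-isomorphic to a subspace of $L_{1/2}$.
2. Unit balls of subspaces of $L_{1/2}$ are intersection bodies [K2].
3. Intersection bodies are generalized $m$-intersection bodies [GZ].
4. A stability theorem for generalized $m$-intersection bodies (see [KM], [K4]).

The last step was later extended in [K4], and shortened for $m=1$ in [KlK]. The main difficulty is the first step, and I know of no earlier proof of Theorem 1 that avoids it. Koldobsky remarks in [K1] that he cannot estimate $C(p)$ as $p\to\infty$, because the proof of that step is "rather involved".

For arbitrary symmetric convex bodies, (2) holds with $\sqrt n$ in place of $C(p)$ (Koldobsky; see [K1]). Klartag and Livshyts [KL] showed that this order is optimal for $m=1$. Thus the solution of Bourgain's slicing problem for volume [KLe] does not extend to general measures. For subspaces of $L_p$ with positive exponent $p>2$, Koldobsky and Pajor [KP] obtained the constant $O(\sqrt p)$.

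### What is new

Section 2 is a complete proof of Theorem 1 that invokes none of the results 1–4. The new step is Lemma 1, a few lines that replace the factorization theorem.

The same construction also settles the growth of $C(p)$. This is proved in Section 3 and is not needed for Theorem 1.

**Theorem 2.** *Theorem 1 holds with $C(p)=64\sqrt{\max(p,4)}$. Conversely, every admissible constant satisfies $C(p)\ge c\sqrt{p+1}$, where $c>0$ is absolute.*

Several ideas are borrowed. Gaussian averages of $\|x\|^{-p}$ are used in [KK] and [KZ]; we average over $L$ instead, which makes dimension-free bounds immediate. Passing from $p$ to a multiple of $p$ by taking powers appears in [M]. Lemma 2 is known in substance. Its proof merges into one computation the Fourier description of intersection bodies [K2], the passage to higher codimension [GZ], and the averaging argument of [K4] and [KlK].

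## 2. Proof of Theorem 1

A real even function $\phi$ on $\mathbb R^n$ is *positive definite* if $\sum_{i,j}\lambda_i\lambda_j\phi(x_i-x_j)\ge0$ for all finite families $x_j\in\mathbb R^n$, $\lambda_j\in\mathbb R$. By Bochner's theorem, a continuous real even $\phi$ is positive definite if and only if
$$\phi(x)=\int e^{2\pi i\langle x,\xi\rangle}\,d\sigma(\xi) \tag{3}$$
for some finite positive measure $\sigma$. In particular, positive integer powers of such a function are positive definite.

We need one elementary estimate. If a random vector $Z$ has density at most $1/|rL|$, then $\mathbb P(\|Z\|\le s)\le\min\{1,(s/r)^n\}$. Hence, for $0<\alpha<n$,
$$\mathbb E\|Z\|^{-\alpha}=\int_0^\infty \alpha s^{-\alpha-1}\,\mathbb P(\|Z\|\le s)\,ds\le\frac n{n-\alpha}\,r^{-\alpha}. \tag{4}$$

**Lemma 1.** *Suppose that $(\mathbb R^n,\|\cdot\|)$ embeds in $L_{-p}$. Let $U,V$ be independent and uniformly distributed in $L$. Then*
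$$u(x)=\mathbb E\,\|x+U-V\|^{-p}$$
*is continuous and positive definite, and*
$$(\|x\|+2)^{-p}\le u(x)\le\frac n{n-p}\quad\text{for all }x,\qquad u(x)\le(\|x\|-2)^{-p}\quad\text{for }\|x\|>2 .$$

*Proof.* The bound $n/(n-p)$ is (4) with $r=1$. The other two bounds follow from the triangle inequality, since $\|U-V\|\le2$. The function $u$ is even and continuous, being the convolution of the locally integrable function $\|\cdot\|^{-p}$ with the even, continuous, compactly supported density of $U-V$.

For real $h\in C_c^\infty(\mathbb R^n)$, the function $\varphi(z)=\int h(z+y)h(y)\,dy$ is even and $\hat\varphi=|\hat h|^2$. So (1) gives
$$\iint\|x-y\|^{-p}h(x)h(y)\,dx\,dy\ge0 .$$
By mollification and dominated convergence, this holds for every bounded measurable real $h$ with compact support. For $h=|L|^{-1}\sum_j\lambda_j\mathbf 1_{x_j+L}$ it reads $\sum_{i,j}\lambda_i\lambda_ju(x_i-x_j)\ge0$. ∎

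The next lemma turns a non-negative positive definite function into a slicing inequality. We cut $L$ by $m$ hyperplanes whose normals are drawn independently from the measure in (3).

**Lemma 2.** *Let $\phi\ge0$ be continuous and positive definite, and put*
$$\rho(x)=\int_{\mathbb R}\phi(tx)\,dt,\qquad K=\{x:\rho(x)\ge1\}.$$
*Suppose that $|K|<\infty$ and that $\rho\ge a>0$ on $L$. Then for $1\le m\le n-1$ and every $\mu$ with a continuous density $f\ge0$,*
$$a^m\mu(L)\le\frac n{n-m}\,c_{n,m}\max_{H\in Gr_{n-m}}\mu(L\cap H)\;|K|^{m/n}.$$

*Proof.* Take $\sigma$ from (3). Regard $\nu=\sigma^{\otimes m}$ as a measure on $m\times n$ matrices $A$, with one factor for each row. On $\mathbb R^m$ consider the Gaussian approximate identity
$$g_\varepsilon(y)=\varepsilon^{-m}e^{-\pi|y|^2/\varepsilon^2}=\int_{\mathbb R^m}e^{2\pi i\langle s,y\rangle}e^{-\pi\varepsilon^2|s|^2}\,ds .$$
By Fubini's theorem and $\phi\ge0$,
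$$\int g_\varepsilon(Ax)\,d\nu(A)=\Big(\int_{\mathbb R}\phi(tx)e^{-\pi\varepsilon^2t^2}dt\Big)^m\ \uparrow\ \rho(x)^m\qquad(\varepsilon\downarrow0).$$
Therefore, for every measurable $F\ge0$,
$$\int_{\mathbb R^n} F\rho^m=\lim_{\varepsilon\downarrow0}\int\Big(\int_{\mathbb R^n}F(x)\,g_\varepsilon(Ax)\,dx\Big)d\nu(A). \tag{5}$$
We apply (5) twice. Write $J(A)=\det(AA^T)^{-1/2}\in(0,\infty]$.

First take $F(x)=e^{-\pi|x|^2}$. The inner integral is $\det(\varepsilon^2I_m+AA^T)^{-1/2}$, which increases to $J(A)$. Since $\rho$ is homogeneous of degree $-1$, we have $\int_{S^{n-1}}\rho^n=n|K|$. Polar coordinates and Hölder's inequality now give
$$\int J\,d\nu=\int_{\mathbb R^n} e^{-\pi|x|^2}\rho(x)^m\,dx=\frac1{(n-m)\omega_{n-m}}\int_{S^{n-1}}\rho^m\le\frac n{n-m}\,c_{n,m}|K|^{m/n}. \tag{6}$$
In particular, $J$ is integrable and $\nu$-almost every $A$ has rank $m$.

Next take $F=f\mathbf 1_L$. For $A$ of rank $m$, a linear change of variables shows that the inner integral equals
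$$J(A)\int_{\mathbb R^m}g_\varepsilon(y)S_A(y)\,dy,\qquad\text{where}\quad S_A(y)=\int_{L\cap\{Ax=y\}}f .$$
The sections $S_A(y)$ are bounded uniformly in $A$ and $y$, because $L$ is compact. Each $S_A$ is continuous at $0$, because $F$ is continuous at every $x\in\ker A$ with $\|x\|\ne1$, hence at almost every point of $\ker A$. So the inner integral tends to $J(A)\mu(L\cap\ker A)$ and is dominated by a constant multiple of $J(A)$. By (5),
$$a^m\mu(L)\le\int_Lf\rho^m=\int J(A)\,\mu(L\cap\ker A)\,d\nu(A)\le\max_H\mu(L\cap H)\int J\,d\nu .$$
Together with (6), this proves the lemma. ∎

**Proof of Theorem 1.** Put $k=\lceil2/p\rceil$ and $q=kp\ge2$, and take $\phi=u^k$. Integrating the bounds of Lemma 1 along a line gives, for $\|x\|=1$,
$$\rho(x)\ge2\int_0^\infty\frac{dt}{(t+2)^q}=:a,\qquad \rho(x)\le6\Big(\frac n{n-p}\Big)^k+2\int_3^\infty\frac{dt}{(t-2)^q}=:b .$$
By homogeneity, $\rho\ge a$ on $L$ and $K\subset bL$. Lemma 2 gives (2) with the constant
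$$\frac ba=2^{q-1}\Big(1+3(q-1)\Big(\frac n{n-p}\Big)^k\Big). \tag{7}$$
This expression decreases in $n$, and $n\ge\lfloor p\rfloor+1$. Its value at $n=\lfloor p\rfloor+1$ is the required $C(p)$. ∎

## 3. The optimal order of the constant

This section uses John's theorem and three further published results. Only (A) is needed for the upper bound.

* **(A)** (Bobkov–Chistyakov [BC].) Let $D(X)$ denote the essential supremum of the density of $X$. Independent random vectors in $\mathbb R^n$ with bounded densities satisfy
$$D(X_1+\dots+X_N)^{-2/n}\ge\frac1e\sum_{j=1}^N D(X_j)^{-2/n}.$$
* **(B)** (Koldobsky [K3].) If $p>0$ and $n-3\le p<n$, then every $n$-dimensional normed space embeds in $L_{-p}$.
* **(C)** (Klartag–Livshyts [KL].) There is an absolute constant $c_0>0$ such that, for every $n\ge2$, some symmetric convex body $L\subset\mathbb R^n$ and some measure $\mu$ with an even continuous density satisfy
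$$\mu(L)\ge c_0\sqrt n\,\max_{H\in Gr_{n-1}}\mu(L\cap H)\,|L|^{1/n}>0 .$$

**Proof of Theorem 2.** For the lower bound take $n=\lfloor p\rfloor+2$ and $m=1$. By (B), Theorem 1 applies to the example in (C). Since $\frac n{n-1}c_{n,1}\le2$, we get $C(p)\ge\frac{c_0}2\sqrt{p+1}$.

For the upper bound we distinguish three cases.

*Case 1: $n\le4\max(p,4)$.* By John's theorem there is an ellipsoid $\mathcal E=\{x:|Tx|\le1\}$ with $L\subset\mathcal E\subset\sqrt n\,L$. For $\phi(x)=e^{-\pi|Tx|^2}$ we have $\rho(x)=1/|Tx|$ and $K=\mathcal E$. Lemma 2 with $a=1$ gives (2) with the constant $\sqrt n\le2\sqrt{\max(p,4)}$.

*Case 2: $p<4$ and $n>16$.* Here $q<4$ and $(1-p/n)^k\ge1-q/n\ge3/4$. So (7) is at most $104<128$.

*Case 3: $4\le p<n/4$.* We apply Lemma 2 to $\phi=u/u(0)$. Now $\sigma$ is a probability measure and $0\le\phi\le1$. By Section 2, the symmetric set $K$ has finite positive volume. Put $v=(|K|/|L|)^{1/n}$. It suffices to prove
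$$\rho\ge\frac1{2p}\ \text{ on }L,\qquad v\le\frac{32}{\sqrt p}, \tag{8}$$
because Lemma 2 then gives (2) with the constant $2pv\le64\sqrt p$.

Let $Y=U-V$. Then $u(0)=\mathbb E\|Y\|^{-p}\ge2^{-p}$, and $\mathbb E\|Y\|^{-2p}\le2$ by (4). For $x\in L$,
$$\rho(x)\ge\frac2{u(0)}\,\mathbb E\int_0^\infty\frac{dt}{(t+\|Y\|)^p}=\frac2{p-1}\,\frac{\mathbb E\|Y\|^{1-p}}{\mathbb E\|Y\|^{-p}}\ge\frac2{p-1}\Big(\frac{\mathbb E\|Y\|^{-p}}{\mathbb E\|Y\|^{-2p}}\Big)^{1/p}\ge\frac1{2p}.$$
The second inequality is Jensen's inequality for $s\mapsto s^{-p}$ under the probability measure $\|Y\|^{-p}\,d\mathbb P/u(0)$. This proves the first half of (8).

For the second half let $N=2\lfloor p/4\rfloor$, an even integer with $p/4\le N\le p/2$. Let $X_1,\dots,X_N$ be uniform in $K$, independent of each other and of $Y$, and let $W$ be their sum. The function $\chi(\xi)=\mathbb Ee^{2\pi i\langle X_1,\xi\rangle}$ is real. So for $t>0$, Jensen's inequality gives
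$$\big(\mathbb E\phi(tX_1)\big)^N=\Big(\int\chi(t\xi)\,d\sigma(\xi)\Big)^N\le\int\chi(t\xi)^N\,d\sigma(\xi)=\mathbb E\phi(tW)\le2^p\,\mathbb E\|tW+Y\|^{-p}.$$
By (A), the density of $tW$, and hence that of $tW+Y$, is at most $1/|rL|$, where
$$r=tv\sqrt{N/e}\ge \frac{tv\sqrt p}{2\sqrt e}.$$
We apply (4), using $\frac n{n-p}\le\frac43$ and $4\sqrt e\,(4/3)^{1/4}<8$, and obtain
$$\big(\mathbb E\phi(tX_1)\big)^N\le(t_0/t)^p,\qquad t_0=\frac8{v\sqrt p}.$$
Since $p/N\ge2$ and $\phi\le1$, it follows that $\mathbb E\phi(tX_1)\le\min\{1,(t_0/t)^2\}$. Finally, $\rho\ge1$ on $K$, so
$$1\le\mathbb E\rho(X_1)=2\int_0^\infty\mathbb E\phi(tX_1)\,dt\le4t_0=\frac{32}{v\sqrt p}.$$
This proves (8). ∎
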